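# Dynamics of particle deposition on a disordered substrate: vanishing of the linear mobility beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the linear response of a surface of discrete particles deposited on a random substrate. The renormalization group predicts that its mobility vanishes below the super-roughening temperature $T_{sr}$, but that prediction rests on an expansion about $T_{sr}$. We prove an inequality between the mobility and the static roughness, valid at every temperature and for all ferromagnetic quadratic elastic couplings. For nearest-neighbor couplings it bounds the mobility of a typical sample by a multiple of $W_0^2/W^2$, where $W$ is the width of the surface and $W_0$ its Edwards–Wilkinson value. A super-rough surface therefore has zero linear mobility.

For every $T<T_{sr}$ we then give explicit, exponentially decaying couplings for which the conclusion is unconditional. On a closed surface of size $L$, the mobility is $O(1/\ln L)$ in probability. The predicted power law is not proved.

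## I. Introduction

A rigid crystal growing on a substrate of random height is expected to have two phases. For particles of unit size and a surface of stiffness $\nu$, they meet at $T_{sr}=\nu/\pi$. Above $T_{sr}$ the substrate is irrelevant. Below it the height correlations are predicted to grow as $\ln^2L$ [1–3].

Tsai and Shapir [1], following Goldschmidt and Schaub [4], analyzed the near-equilibrium dynamics. To first order in $\tau=1-T/T_{sr}$ they found

$$\mu_L\sim L^{2-z},\qquad z=2+3.56\,\tau ,$$

so that the linear mobility $\mu_L$ vanishes on large scales.

The static amplitude has since been computed to two loops [5]. Simulations and the functional renormalization group indicate $z\propto1/T$ at low temperature [6]. The rigorous work we know of concerns equilibrium and treats super-roughness as a conjecture [7]. We know of no earlier proof that the mobility of such a two-dimensional surface vanishes at a positive temperature.

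We obtain two results, with no expansion in $\tau$ or in the pinning strength.

1. The mobility is bounded by the inverse of the excess roughness (Theorem 1). This applies to the nearest-neighbor model of discrete particles from which Ref. [1] starts.
2. For columns of finite width joined by an elastic membrane, the mobility vanishes at every $T<T_{sr}$ (Theorem 2).

Section II defines the model and its mobility. Section III proves the bound. Section IV applies it and compares it with the renormalization group, and Section V is a summary. The appendices contain the calculations needed for Theorem 2.

## II. The growth model and its mobility

There are $N\ge3$ columns. Column $x$ has height $h_x\in d_x+\mathbb Z$, where the substrate heights $d_x$ are independent and uniform on $[0,1)$. The energy is

$$H(h)=\frac12\sum_{\{x,y\}}J_{xy}(h_x-h_y)^2=\frac12(h,Qh), \tag{1}$$

where the couplings $J_{xy}\ge0$ form a connected graph. Configurations that differ by a common integer are identified, so the weight $e^{-H/T}$ is normalizable. Brackets denote thermal averages and $\|f\|^2=\langle f^2\rangle$. An overbar and $\mathbb P$ refer to the substrate.

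Each column is redrawn at unit rate from its conditional law given the others (heat-bath dynamics). Let $P_x$ be the corresponding conditional average and $R_x=1-P_x$. Both are orthogonal projections.

The linear mobility is the ratio of the velocity to a vanishingly small uniform force. The Einstein relation, combined with the variational formula for the diffusion constant of the mean height [8], expresses it as

$$\mu=\frac1{NT}\inf_\chi\sum_x\|R_x\Phi\|^2,\qquad \Phi=\sum_yh_y+\chi(h). \tag{2}$$

Here $\chi$ is square integrable and invariant under the common integer shift. Then $R_x\Phi$ is invariant as well. We take (2) as the definition of $\mu$, which depends on the sample.

The choice of heat-bath rates is immaterial for upper bounds. Consider any reversible single-column dynamics whose jump rate per column is at most $\gamma$. For a jump at $x$,

$$[\Phi(h')-\Phi(h)]^2\le2[R_x\Phi(h')]^2+2[R_x\Phi(h)]^2 .$$

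Its mobility, given by (2) with its own Dirichlet form, is therefore at most $2\gamma\mu$. This includes Metropolis deposition and evaporation.

We need one local quantity. Let $\epsilon_{xy}$ be the largest possible correlation coefficient between a function of $h_x$ and a function of $h_y$, given all other heights. The supremum also runs over those heights and over substrates. Thus $\epsilon_{xy}\le1$, and $\epsilon_{xy}=0$ when $J_{xy}=0$. For a profile $u$ on the columns, set

$$B(u)=\frac N2\max_x\sum_{y\ne x}\epsilon_{xy}(u_x-u_y)^2. \tag{3}$$

## III. The variational scheme and the bound on the mobility

**Theorem 1.** *For any $T>0$ and any nonconstant profile $u$, let*

$$\mu_*=\frac{T\,B(u)}{\overline{\langle(u,Qh)^2\rangle}} .$$

*Then, for all $\lambda>0$,*

$$\overline{1/\mu}\ \ge\ 1/\mu_*,\qquad \mathbb P(\mu\ge\lambda\mu_*)\le\sqrt{\pi/\lambda}. \tag{4}$$

The proof has two parts. A mobile sample has large thermal fluctuations, by an argument of Mermin–Wagner type [9]. Large thermal fluctuations make the disorder-averaged law of the surface strongly log-concave, and this limits its roughness.

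### A. Mobility forces thermal fluctuations

Fix the substrate. Equation (2) is a least-squares problem, so along a minimizing sequence $R_x\Phi$ converges to some $w_x=R_xw_x$. The optimality condition is $\sum_x\langle w_xR_x\chi\rangle=0$ for all $\chi$. It gives

$$\sum_xw_x=0,\qquad \sum_x\|w_x\|^2=\sum_xj_x=NT\mu,\qquad j_x:=\langle w_xR_xh_x\rangle . \tag{5}$$

Let $f$ satisfy $\sum_xf_x=0$. Since $R_x(f,h)=f_xR_xh_x$, we have $\langle w_x\,(f,h)\rangle=f_xj_x$. Summing over $x$ gives $\sum_xf_xj_x=0$ for every such $f$. Hence all $j_x$ equal $T\mu$.

Now put $S=\sum_xu_xw_x$. It has zero mean, and

$$\langle S\,(f,h)\rangle=T\mu\,(f,u). \tag{6}$$

To bound $\|S\|$ we use Lemma 6.3 of Ref. [10]. Let $P,P'$ be orthogonal projections, let $P\wedge P'$ project onto their common range, and set $\epsilon=\|PP'-P\wedge P'\|$. Then $R=1-P$ and $R'=1-P'$ satisfy

$$RR'+R'R\ge-\epsilon(R+R').$$

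Apply this to $P_x$ and $P_y$ with all other heights fixed. In that case $\epsilon$ is the maximal correlation of $h_x$ and $h_y$. Averaging and passing to the limit,

$$-2\langle w_xw_y\rangle\le\epsilon_{xy}\left(\|w_x\|^2+\|w_y\|^2\right).$$

Because $\sum_xw_x=0$,

$$\|S\|^2=-\frac12\sum_{x\neq y}(u_x-u_y)^2\langle w_xw_y\rangle
\le\frac12\sum_x\|w_x\|^2\sum_{y\ne x}\epsilon_{xy}(u_x-u_y)^2\le T\mu\,B(u).$$

The Cauchy–Schwarz inequality applied to (6) now gives, for every substrate,

$$\langle(f,h)^2\rangle-\langle(f,h)\rangle^2\ \ge\ m\,(f,u)^2,\qquad m:=\frac{T\mu}{B(u)} . \tag{7}$$

### B. The average over the substrate

Choose a column $o$ and set $h_o=0$. The other heights determine the relative substrate heights modulo 1, and these are uniformly distributed. After averaging over the substrate, $h$ therefore has the density

$$\frac{e^{-H(h)/T}}{\sum_ne^{-H(h+n)/T}}$$

on $\mathbb R^{N-1}$, where $n$ runs over integer vectors with $n_o=0$. In the variables $p_x=(Qh)_x/T$, $x\ne o$, this density is proportional to $e^{-U(p)}$, with

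$$U(p)=\ln\sum_n e^{-H(n)/T-(n,p)} . \tag{8}$$

The function $U$ is even and convex. Its Hessian $U''$ is the thermal covariance matrix of the heights on the substrate $d=h \bmod 1$. The same log-concave density is used for general lattices in Ref. [11]. Since $U$ is a positive quadratic form plus a smooth periodic function, all differentiations below are legitimate.

Consider the linear function

$$X=(u,Qh)/T=\sum_{x\ne o}(u_x-u_o)p_x .$$

It has mean zero. Write $s^2$ for its variance. Equation (7) says that

$$U''\ \ge\ m\,\nabla X\otimes\nabla X . \tag{9}$$

The Brascamp–Lieb inequality [12] states that, under a density $e^{-U}$ with $U''>0$,

$$\mathrm{Var}\,g\le\mathbb E\,(\nabla g,(U'')^{-1}\nabla g).$$

With (9) it gives $s^2\le\overline{1/m}$. This is the first inequality in (4).

### C. Typical samples

An average of $1/\mu$ could be dominated by rare samples, so we argue further. Complete $X$ to linear coordinates $(X,y)$, and let $e^{-V(X)}$ be the density of $X$. Differentiate twice and apply the Brascamp–Lieb inequality at fixed $X$:

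$$V''=\mathbb E[U_{XX}\mid X]-\mathrm{Var}(U_X\mid X)
\ \ge\ \mathbb E[U_{XX}-U_{Xy}U_{yy}^{-1}U_{yX}\mid X]\ \ge\ \mathbb E[m\mid X].$$

The last step holds because the expression in brackets is the minimum of the form $U''$ over vectors with $X$-component 1.

Fix $k>0$ and let $b(t)=\int_0^tk\,\mathbb P(m\ge k\mid X=t')\,dt'$. For $t\ge0$ we have $V'\ge b$ and $0\le b'\le k$. Hence $V(t)-V(0)\ge b(t)^2/2k$. The same holds for $t\le0$. It follows that

$$k\,\mathbb P(m\ge k)=\int b'e^{-V}dt\le e^{-V(0)}\int_{-\infty}^{\infty} e^{-b^2/2k}db=e^{-V(0)}\sqrt{2\pi k}.$$

An even log-concave density of variance $s^2$ is at most $1/(\sqrt2\,s)$ at the origin [13]. Taking $k=\lambda/s^2$ gives the second inequality in (4). ∎

## IV. Discussion

### A. Nearest-neighbor elasticity

Take the $L\times L$ torus with $J_{xy}=\nu$ between neighbors. Define

$$\mathcal S(q)=\frac1N\,\overline{\Big\langle\Big|\sum_xh_xe^{iq\cdot x}\Big|^2\Big\rangle},\qquad
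\mathcal S_0(q)=\frac T{\nu\hat q^2},\qquad \hat q^2=\sum_{i=1,2}4\sin^2\frac{q_i}2 .$$

The function $\mathcal S_0$ is the structure factor of a free surface. For $u=\cos q\cdot x$ we have

$$B(u)\le N\hat q^2,\qquad \overline{\langle(u,Qh)^2\rangle}\ge\tfrac12\nu^2\hat q^4N\mathcal S(q).$$

Thus $\nu\mu_*\le2\mathcal S_0(q)/\mathcal S(q)$.

The squared width is $W^2=N^{-1}\sum_{q\ne0}\mathcal S(q)$. Its free value is $W_0^2\simeq(T/2\pi\nu)\ln L$. Some wave vector has $\mathcal S/\mathcal S_0\ge W^2/W_0^2$, and therefore

$$\mathbb P\left(\nu\mu_L\ge2\lambda\,\frac{W_0^2}{W^2}\right)\le\sqrt{\pi/\lambda}. \tag{10}$$

This holds at all temperatures and sizes. If the mobility stays above a positive constant with probability bounded away from zero, then $W^2=O(\ln L)$. Any faster growth of $W^2$ forces $\mu_L\to0$ in probability. The dynamic prediction of zero mobility is thus a consequence of the static prediction of super-roughness.

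### B. The low temperature phase for columns of finite width

We now exhibit couplings for which the roughness in Theorem 1 can be computed.

Let the columns be discs of radius $r<1/2$ centered on $\mathbb Z^2+(\frac12,\frac12)$. Take periodic boundary conditions with an even period $L$, and identify $x$ with $-x$. The resulting surface is a sphere carrying $N=L^2/2$ discs. It is flat except at four points, which lie between discs. It has no edge at which the interface could be pinned.

The tops of the columns are joined by a membrane covering the complement $\mathcal D$ of the discs:

$$H(h)=\frac\kappa2\int_{\mathcal D}|\nabla\phi_h|^2 . \tag{11}$$

Here $\phi_h$ is harmonic and equals $h_x$ on disc $x$. This energy has the form (1), with nonnegative couplings that decay exponentially (Appendix A).

The macroscopic stiffness is $\nu=\kappa\sigma(r)$, where $\sigma(r)$ is the effective conductivity of a square array of perfectly conducting discs. As $r$ goes from $0$ to $1/2$, $\sigma$ increases continuously from $1$ to $\infty$ [14]. Given $\nu$ and any $T<T_{sr}=\nu/\pi$, we can therefore choose $r$ and $\kappa$ so that

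$$\sigma(r)=T_{sr}/T,\qquad \kappa=\pi T . \tag{12}$$

**Theorem 2.** *Let $0<T<T_{sr}$, and take the couplings (11), (12). There is a constant $C$, depending only on $T/T_{sr}$, such that for all large even $L$ and all $\lambda>0$,*

$$\overline{1/(\nu\mu_L)}\ \ge\ \frac{\ln L}{C},\qquad
\mathbb P\left(\nu\mu_L\ge\frac{C\lambda}{\ln L}\right)\le\sqrt{\pi/\lambda}. \tag{13}$$

*In particular, the linear mobility tends to zero in probability. The same is true for every reversible single-column dynamics with bounded rates.*

*Proof.* Take $u_x=\cos(2\pi x_1/L)$, which respects the identification of $x$ with $-x$. Appendix A shows that $B(u)$ is bounded uniformly in $L$. Appendices B and C show that

$$\frac1{T^2}\,\overline{\langle(u,Qh)\rangle^2}=\frac{\pi^3}4\left(\sigma-\frac1\sigma\right)^2\ln L+O(1). \tag{14}$$

Here $\sigma>1$, and $\langle(u,Qh)^2\rangle\ge\langle(u,Qh)\rangle^2$. Hence $\nu\mu_*\le C/\ln L$, and Theorem 1 applies. ∎

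### C. Comparison with the renormalization group

The static input (14) can be checked against perturbation theory. It corresponds to a structure factor $(1-\sigma^{-2})^2\ln(1/q)/4\pi q^2$. For the phase $2\pi h$, the amplitude of $\ln^2$ is then

$$\tfrac12(1-\sigma^{-2})^2=2\tau^2-2\tau^3+\tfrac12\tau^4 .$$

The first two terms are the two-loop result of Ref. [5].

Theorem 2 covers the whole interval $0<T<T_{sr}$, with fully discrete heights and for typical samples. In other respects it falls short of the predictions of Ref. [1]:

- Its rate is $1/\ln L$, whereas the predicted rate is $L^{2-z}$. It does not prove $z>2$ or the nonlinear velocity–force law.
- The couplings (11) are tuned with the temperature through (12).
- For strictly nearest-neighbor couplings we prove (10), but we do not prove super-roughness.

## V. Summary

For discrete particles on a uniformly random substrate, the linear mobility is bounded by the inverse of the excess roughness. The bound holds at any temperature and requires no scaling assumption. A super-rough surface therefore has zero linear mobility.

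For columns of finite width joined by a membrane, this gives a proof that the mobility vanishes at every temperature below $T_{sr}$. Improving the logarithmic bound to a power law remains open.

## Appendix A: Decay of the couplings and of $\epsilon_{xy}$

In the appendices, constants may depend on $r$ but not on $L$. We write $\ell_{xy}$ for the distance between disc centers on the folded surface.

The coupling $J_{xy}/\kappa$ is the flux into disc $y$ of the harmonic function that equals 1 on disc $x$ and 0 on all other discs. It is nonnegative by the maximum principle. A Brownian path has a fixed positive probability of hitting a disc before it moves two lattice spacings. That harmonic function therefore decays exponentially, and

$$J_{xy}/T\le Ce^{-c\,\ell_{xy}} .$$

Also, $Q_{xx}/T$ is bounded above and below by positive constants.

Fix all heights except $h_x$ and $h_y$. Let $\alpha,\beta$ be their displacements from the minimum of $H$ over real values. Their joint law is proportional to

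$$\pi_1(\alpha)\,\pi_2(\beta)\,e^{k\alpha\beta},\qquad k=J_{xy}/T .$$

Here $\pi_1\propto e^{-Q_{xx}\alpha^2/2T}$ and $\pi_2\propto e^{-Q_{yy}\beta^2/2T}$ live on translates of $\mathbb Z$. Their tails are Gaussian, uniformly in the translates.

Let $\varrho$ be the ratio of the joint law to the product of its marginals. For small $k$, the marginals also have uniformly Gaussian tails, and

$$|\ln\varrho|\le Ck(1+\alpha^2+\beta^2).$$

So $\varrho-1$ has $L^2$ norm at most $Ck$ under the product law. By the Cauchy–Schwarz inequality, this norm bounds every correlation coefficient. Together with $\epsilon_{xy}\le1$, this gives $\epsilon_{xy}\le CJ_{xy}/T$ for all pairs.

Finally, $|u_x-u_y|\le2\pi\ell_{xy}/L$, so

$$B(u)\le\pi^2\max_x\sum_y\epsilon_{xy}\ell_{xy}^2\le C .$$

## Appendix B: The correlation of the mean elastic forces

Define

$$K_{ij}=T^{-2}\,\overline{\langle(Qh)_i\rangle\langle(Qh)_j\rangle}.$$

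Let $\Gamma_i$ be the boundary of disc $i$, oriented counterclockwise. Let $\mathcal N(x,p)$ be the Neumann function of $\mathcal D$. It behaves as $-\pi^{-1}\ln|x-p|$ when $p$ is on the boundary. We show that for $\kappa=\pi T$ and $i\ne j$,

$$K_{ij}=-\pi^2\oint_{\Gamma_i}ds\oint_{\Gamma_j}dt\ \partial_s\mathcal N(s,t)\,\partial_t\mathcal N(s,t). \tag{B1}$$

The right side is unchanged if a function of $s$ alone or of $t$ alone is added to $\mathcal N$.

The facts about theta functions in steps 1 and 2 are classical [15], and we include the short arguments. The same discrete Gaussian law on the holes of a domain appears in dimer models [16].

**1. The partition function.** Label the discs $0,\dots,g$, with $i,j\ne0$, and put $z_k=d_k-d_0$. Let $G$ be the inverse of $Q/\kappa$ restricted to $1,\dots,g$. By Poisson summation the partition function is a constant multiple of

$$\theta(z)=\sum_{n\in\mathbb Z^g}e^{-2\pi(n,Gn)+2\pi i(n,z)} .$$

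Therefore $K_{ij}=\overline{\partial_i\ln\theta\,\partial_j\ln\theta}$, with $z$ uniform on the real torus.

Let $A_j$ be holomorphic in $\mathcal D$, with imaginary part $0$ on $\Gamma_0$ and $G_{jk}$ on $\Gamma_k$. Its real part $a_j$ is multivalued. By the definition of $G$,

$$\oint_{\Gamma_k}da_j=\delta_{jk},\qquad k\ge1 .$$

Hence $\theta(z+A(x))$ is single-valued on $\mathcal D$.

**2. Its zeros.** On $\Gamma_0$ this function is positive. On $\Gamma_k$, completing the square gives

$$\theta(z+A)=e^{\pi G_{kk}/2}\,e^{-i\pi(z_k+a_k)}\sum_{n\in\mathbb Z^g+e_k/2}e^{-2\pi(n,Gn)+2\pi i(n,z+a)} . \tag{B2}$$

The sum is real and changes sign after one circuit. So each $\Gamma_k$ with $k\ge1$ carries a zero $p_k$.

By (B2) and the argument principle, the number of interior zeros plus half the number of boundary zeros is $g/2$. The $p_k$ are therefore simple, and there are no other zeros.

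It follows that

$$\Psi(x,z)=\ln\theta(z+A(x))$$

is holomorphic in $\mathcal D$, and we take it real on $\Gamma_0$. Along $\Gamma_k$ its imaginary part is $-\pi(z_k+a_k)$ plus a multiple of $\pi$, which increases by $\pi$ at $p_k$. Thus $\Psi$ is single-valued in $x$. By continuity from $\Gamma_0$, it is periodic in $z$.

Cauchy's theorem gives $\mathrm{Im}\oint_{\partial\mathcal D}\Psi\,dA_j=0$. Varying $z$ in this identity,

$$dz_j=-\sum_kda_j(p_k). \tag{B3}$$

So the smooth map $z\mapsto(p_1,\dots,p_g)$ has a smooth left inverse. Both spaces are $g$-dimensional tori, so the map is a diffeomorphism onto $\Gamma_1\times\dots\times\Gamma_g$.

**3. An averaging identity.** For smooth functions $\varphi$ on $\Gamma_k$ and $\psi$ on $\Gamma_l$,

$$\overline{\varphi(p_k)\,\partial_j\psi(p_l)}=-\delta_{kj}\delta_{lj}\oint_{\Gamma_j}\varphi\,d\psi ,\qquad \partial_j=\partial/\partial z_j . \tag{B4}$$

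To see this, write the left side as the integral of $\varphi\,dz_1\wedge\dots\wedge dz_g$ with $dz_j$ replaced by $d\psi$. By (B3), this is a determinant whose columns can be integrated separately over the circles.

Row $j$ has a single entry, in column $l$. That entry is $\oint d\psi=0$ unless $k=l$. When $k=l$, its cofactor is a minor of $-\oint_{\Gamma_{k'}}da_{i'}=-\delta_{i'k'}$, which vanishes unless $l=j$. For $l=j$ the cofactor is $(-1)^{g-1}$, and the orientation of the map (B3) contributes $(-1)^g$. This proves (B4).

**4. Proof of (B1).** The average $\overline{\partial_i\Psi\,\partial_j\Psi}$ is holomorphic in $x$. On $\Gamma_0$ it equals $K_{ij}$, because $A$ is real there and $z$ is uniform. It therefore equals $K_{ij}$ throughout $\mathcal D$.

The chain rule gives $d_x\Psi=\sum_k\partial_k\Psi\,dA_k$. For a contour $\gamma_i$ in $\mathcal D$ surrounding only disc $i$, we get

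$$K_{ij}=\oint_{\gamma_i}\overline{\partial_j\Psi\ d_x\Psi}. \tag{B5}$$

Fix a reference value $z^0$, with zeros $p_k^0$. By (B2), $\Psi(x,z)-\Psi(x,z^0)$ has piecewise constant imaginary part on the boundary. Its real part thus obeys Neumann conditions, with logarithmic singularities at the $p_k$ and $p^0_k$. Consequently

$$\Psi(x,z)=\Psi(x,z^0)+c(z)+\sum_k\psi_k(x,p_k).$$

Here $\psi_k(x,p)$ is holomorphic in $x$ and vanishes at a fixed point of $\Gamma_0$. Up to a function of $p$, its real part is $-\pi[\mathcal N(x,p)-\mathcal N(x,p_k^0)]$. It is single-valued because source and sink lie on the same circle.

In (B5), the term $c(z)$ drops out because $\oint d_x\Psi=0$. The term $\Psi(x,z^0)$ drops out because derivatives in $z$ have zero average. Equation (B4) leaves

$$K_{ij}=-\oint_{x\in\gamma_i}\oint_{p\in\Gamma_j}d_x\psi_j\,d_p\psi_j .$$

For $i\ne j$, contract $\gamma_i$ onto $\Gamma_i$. There $\mathrm{Im}\,\psi_j$ depends only on $p$ and does not contribute. This proves (B1).

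## Appendix C: Large distances and the derivation of Eq. (14)

**1. The cell problem.** Let $Y$ be a unit cell with its disc removed, and let $\Gamma$ be the circle. For $\alpha=1,2$, let $\Xi^\alpha$ be harmonic with Neumann conditions on the circles and with $\Xi^\alpha-x_\alpha$ periodic. Put $\sigma'=\int_Y|\nabla\Xi^1|^2$.

By Green's formula and the square symmetry, the mean current of $\Xi^\alpha$ is $\sigma'e_\alpha$. The harmonic conjugate $\tilde\Xi^\alpha$ is therefore constant on each circle, and its mean slope is $\sigma'e_\alpha$ rotated by a right angle. So $\tilde\Xi^1/\sigma'$ is the membrane profile of unit slope. Its Dirichlet integral per cell is $\sigma$, which gives Keller's relation $\sigma'=1/\sigma$ [14].

Let $\omega=\oint_\Gamma\Xi^1d\Xi^2$. Stokes' theorem gives

$$1-\omega=\int_Yd\Xi^1\wedge d\Xi^2=\int_Yd\tilde\Xi^1\wedge d\tilde\Xi^2=\sigma'^2 .$$

Hence

$$\omega=1-\sigma^{-2}. \tag{C1}$$

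**2. The Neumann function on the torus.** Consider two distinct discs of the unfolded torus, with shortest separation vector $k$. We claim that, modulo functions of one variable,

$$\mathcal N(s,t)=\sum_{\alpha,\beta}M_{\alpha\beta}(k)\,\Xi^\alpha(s)\,\Xi^\beta(t)+O(|k|^{-3}+L^{-2}),\qquad
M(k)=\frac\sigma{2\pi}\nabla\nabla\ln|k| , \tag{C2}$$

with the error bounded in the $C^1$ norm.

We use the Bloch decomposition [17]. The Neumann Laplacian at quasi-momentum $q$ is an analytic family, invertible for $q\ne0$ modulo $2\pi$. Near $q=0$ it has one small eigenvalue, which is simple. Perturbation theory gives this eigenvalue and its eigenfunction as

$$\frac{\sigma'|q|^2}{|Y|}+O(|q|^3),\qquad |Y|^{-1/2}\left[1+iq\cdot\Xi+O(|q|^2)\right].$$

Take two densities $\rho,\rho'$ of zero mean and unit $L^2$ norm on a concentric circle of radius $r'\in(r,1/2)$. The matrix element of the inverse Laplacian between them is smooth away from $q=0$. Near zero it equals

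$$\sigma\,\frac{(\rho,q\cdot\Xi)(q\cdot\Xi,\rho')}{|q|^2}+\eta(q)+\text{a smooth function},\qquad |\nabla^n\eta|\le C_n|q|^{1-n}.$$

The Fourier transform of the first term gives the main term of (C2). A dyadic decomposition in $q$ shows that the other terms contribute $O(|k|^{-3})$.

On the torus the Fourier integral becomes a sum, whose $q=0$ term is bounded. Multiply the matrix element by a smooth cutoff that vanishes for $|q|\le1/L$ and equals 1 for $|q|\ge2/L$. This changes both the sum and the integral by $O(L^{-2})$. The third derivatives of the resulting function have integral $O(L)$, so its transform is $O(L|k|^{-3})$. By Poisson summation, the periodic images contribute $O(L^{-2})$.

These bounds are uniform in $\rho$ and $\rho'$. For a harmonic function with Neumann conditions at radius $r$, the $n$th angular mode at $r$ is at most $2(r/r')^{|n|}$ times the mode at $r'$. Applying this in both variables gives the $C^1$ estimate in (C2).

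**3. The folded surface.** Its Neumann function is $\mathcal N(x,p)+\mathcal N(x,-p)$. For two of its discs, let $\ell\le\ell'$ be the two torus distances $|i-j|$ and $|i+j|$. Note that $\ell'\le L$. By (C2), the kernel is the main term at distance $\ell$, plus $O(\ell^{-3}+\ell'^{-2})$.

Since $\oint\Xi^\alpha d\Xi^\beta=\omega\,\varepsilon_{\alpha\beta}$, the main term contributes

$$-2\omega^2\det M=\frac{\omega^2\sigma^2}{2\pi^2\ell^4}$$

to the double integral in (B1). With (C1),

$$-K_{ij}=\frac{(\sigma-1/\sigma)^2}{2\,\ell^4}+O\!\left(\ell^{-5}+\ell^{-2}\ell'^{-2}\right). \tag{C3}$$

**4. The sum.** The elastic forces add to zero, so $\sum_jK_{ij}=0$. The left side of (14) is therefore

$$-\sum_{\{i,j\}}K_{ij}(u_i-u_j)^2 .$$

Put $q=2\pi/L$, so that $(u_i-u_j)^2\le q^2\ell^2$. The error terms in (C3) then contribute at most

$$Cq^2\sum_{i,j}\left(\ell^{-3}+\ell'^{-2}\right)=O(1).$$

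Here $\sum\ell^{-3}=O(L^2)$. Also $\sum\ell'^{-2}=O(L^2)$, because $(i,j)\mapsto(i-j,i+j)$ is at most four-to-one.

Each unordered pair of folded discs has four ordered lifts at separation $\ell$ and four at separation $\ell'$. Including the latter changes the sum by $O(1)$, by the same estimate. Hence

$$\sum_{\{i,j\}}\frac{(u_i-u_j)^2}{\ell^4}
=\frac{L^2}4\sum_{k\ne0}\frac{1-\cos qk_1}{|k|^4}+O(1)
=\frac{\pi^3}2\ln L+O(1).$$

The last step uses $\sum_k k_1^2/|k|^4=\pi\ln L+O(1)$. Multiplying by $(\sigma-1/\sigma)^2/2$ gives Eq. (14).
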